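\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\OK}{\mathcal O_K}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Universal quadratic forms beyond the fourth root of the discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that over almost all real quadratic fields a universal quadratic form, with arbitrary cross coefficients, needs at least $\Delta^{3/10-\varepsilon}h^{-2}$ variables, where $\Delta$ is the discriminant and $h$ the class number. For lattices that represent all lattices of rank one, the factor $h^{-2}$ can be dropped.
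\end{abstract}

\maketitle

\section{Introduction}

A totally positive quadratic form over the integers of a totally real number field is called universal if every totally positive integer occurs among its values. Over $\mathbb Q$ four variables are enough, by Lagrange's theorem, and Kim \cite{Ki} found infinitely many real quadratic fields over which eight are enough. Blomer and Kala \cite{BK1} discovered that no fixed number works for all real quadratic fields. They treated \emph{classical} forms, that is, forms with even cross coefficients, and Kala \cite{Ka} removed this restriction. Kala, Yatsyna and \.Zmija \cite{KYZ} then showed that the real quadratic fields with a universal form of given rank have density zero. Recently Yatsyna \cite{Ya2} proved that the ranks are unbounded in every degree $\geq 2$, and Kala, Kominers, Oller and Yatsyna \cite{KKOY} settled Kitaoka's conjecture on classical ternary forms.

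It remains to understand how many variables are really needed. Let $K$ be a real quadratic field of discriminant $\Delta$ and class number $h$, and let $m(K)$ be the least rank of a universal lattice over $K$, classical or not, free or not. One always has $m(K)\ll \Delta^{1/2}(\log\Delta)^2$, see \cite{BK2}. The guiding idea of \cite{BK1} is that a small class number should force a large rank. Under the Riemann hypothesis for the quadratic character of $K$, it is shown there that classical universal forms need $\gg\Delta^{1/4-\varepsilon}$ variables if the narrow class number is one.

A second method is due to Yatsyna \cite{Ya1} and to Kala and Tinkov\'a \cite{KT}; see Oller \cite{Ol} for recent work in higher degree. Let $U\ll\Delta^{1/2}$ be the largest partial quotient of odd index in the continued fraction attached to $K$. Then a universal lattice has rank $\gg U^{1/2}$, and a classical one has rank $\gg U$. If $K$ has a unit of norm $-1$, then $U\asymp\Delta^{1/2}$, and the classical problem is solved up to logarithms. For general forms, however, both methods stop at $\Delta^{1/4}$, even if $h=1$.

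In this paper we pass this barrier for almost all fields.

\begin{theorem}\label{thm1}
Let $\frac14<\theta<\frac3{10}$ and $\varepsilon>0$. With at most $O_{\theta,\varepsilon}(X^{5\theta-1/2+\varepsilon})$ exceptions, every real quadratic field of discriminant $\Delta\leq X$ satisfies
$$m(K)\geq \frac{\Delta^{\theta}}{h^2}.$$
\end{theorem}

Note that $5\theta-\frac12<1$. Hence in any family of fields with $h\leq\Delta^{o(1)}$ that has $X^{1-o(1)}$ members of discriminant up to $X$, almost all members satisfy $m(K)\geq\Delta^{3/10-\varepsilon}$. The fields of class number one are expected to form such a family \cite{CL}, and a conjecture of Hooley \cite{Ho} predicts such a family of density one.

These statements on class numbers are far out of reach. The class number disappears from the problem, however, if non-principal ideals are treated on the same footing as principal ones. A lattice is called \emph{$1$-universal} if it represents every totally positive integral lattice of rank one. Let $m_1(K)$ be the least rank of such a lattice. Then $m_1(K)\geq m(K)$, with equality if $h=1$.

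\begin{theorem}\label{thm2}
Let $\frac14<\theta<\frac3{10}$ and $\varepsilon>0$. With at most $O_{\theta,\varepsilon}(X^{5\theta-1/2+\varepsilon})$ exceptions, every real quadratic field of discriminant $\Delta\leq X$ satisfies $m_1(K)\geq\Delta^\theta$.
\end{theorem}

Both theorems are unconditional. They fall short of what we believe to be the truth, namely the exponent $1/2$, and they say nothing about any prescribed field.

As in \cite{BK1}, we look at vectors that represent elements of norm at most $Y$. If $Y$ is somewhat smaller than $\Delta^{1/4}$, suitable such vectors are forced to be pairwise orthogonal. For larger $Y$ this is no longer so. But a lower bound for the rank only requires that there be few \emph{triangles}, i.e.\ triples of vectors no two of which are orthogonal. To each triangle we attach thirteen rational integers. They satisfy three equations in which $\Delta$ does not appear, and outside a degenerate case they determine $\Delta$. This allows us to count the triangles in all lattices over all fields at once. The final section works out one triangle over $\mathbb Q(\sqrt{73})$.

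\section{Generalities}

Let $K\subset\mathbb R$ be a real quadratic field of discriminant $\Delta$. We write $x'$ for the conjugate of $x\in K$ and $Nx=xx'$ for its norm. The notation $x\succ0$ means that $x$ is totally positive, and $x\preceq y$ means that $y-x$ is totally positive or zero. We put
$$[x]=\frac{x-x'}{\sqrt\Delta}.$$
This is a $\mathbb Q$-linear function that vanishes exactly on $\mathbb Q$ and takes integral values on $\OK$. The norm of a fractional ideal $\mathfrak c$ is the positive rational number $N\mathfrak c$ that generates $\mathfrak c\mathfrak c'$. In particular
\begin{equation}\label{integral}
N\mathfrak c\cdot xy'\in\OK\qquad\text{for all }x,y\in\mathfrak c^{-1}.
\end{equation}
Whenever the indices $i,j,n$ occur together, $\{i,j,n\}=\{1,2,3\}$. The divisor function is denoted by $\tau$.

By a \emph{lattice} we mean a finitely generated $\OK$-module $L$ that spans a totally positive definite quadratic space $(V,Q)$ over $K$ and satisfies $Q(L)\subseteq\OK$. Its rank is $\dim_KV$. We normalize the bilinear form as
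$$B(v,w)=Q(v+w)-Q(v)-Q(w),$$
so that $B(L,L)\subseteq\OK$ and
\begin{equation}\label{CS}
B(v,w)^2\preceq4Q(v)Q(w).
\end{equation}

A \emph{line} in $L$ is a submodule $\fa v\subseteq L$, where $\fa$ is a fractional ideal and $0\neq v\in V$. The ideal $Q(v)\fa^2$ is integral and depends only on the line. We call its norm the \emph{norm of the line}. Likewise, for two lines $\fa v$ and $\mathfrak bw$ the ideal $B(v,w)\fa\mathfrak b$ is contained in $\OK$ and depends only on the lines. We call two distinct lines \emph{adjacent} if $B(v,w)\neq0$, and a \emph{triangle} is a set of three pairwise adjacent lines.

In this language, $L$ is $1$-universal if for every fractional ideal $\fa$ and every $\alpha\succ0$ with $\alpha\fa^2\subseteq\OK$ it contains a line $\fa v$ with $Q(v)=\alpha$. It is universal if this holds for $\fa=\OK$.

We need two elementary lemmas. The case $t=0$ of the first is a theorem of Rosenfeld \cite{Ro}, and the argument with traces is the standard one for that theorem, cf.\ \cite{Pu}.

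\begin{lemma}\label{rank}
Let $e_1,\ldots,e_M\in\mathbb R^r$ be nonzero. Assume that whenever two of them are not orthogonal, at most $t$ of the others are orthogonal to neither. Then $M\leq(t+2)r$.
\end{lemma}

\begin{proof}
We may assume that the vectors have length one. Let $G=I+A$ be their Gram matrix and put $S=\tr A^2$. The matrix $A$ has zero diagonal and entries in $[-1,1]$. Since $|xyz|\leq(x^2+y^2+z^2)/3$ for $x,y,z\in[-1,1]$, the assumption gives $\tr A^3\leq tS$. Hence
$$\tr G=M,\qquad \tr G^2=M+S,\qquad \tr G^3\leq M+(t+3)S.$$
The eigenvalues of $G$ are nonnegative, so $(\tr G^2)^2\leq\tr G\cdot\tr G^3$, which yields $S\leq(t+1)M$. At most $r$ eigenvalues are nonzero, and therefore $M^2\leq r\tr G^2\leq r(t+2)M$.
\end{proof}

\begin{lemma}\label{bracket}
For $x,y,z\in K$ we have
\begin{align}
2[xy]&=(x+x')[y]+(y+y')[x],\label{leibniz}\\
[xz][yz]-[x][y]\,Nz&=[z][xyz].\label{pluecker}
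\end{align}
\end{lemma}

\begin{proof}
The first identity is immediate. The second is a form of the Pl\"ucker relation: after multiplication by $\Delta$, both sides equal $xyz^2+(xyz^2)'-zz'(xy+x'y')$.
\end{proof}

Now let $\fa_1v_1,\fa_2v_2,\fa_3v_3$ be a triangle. We write
$$\alpha_i=Q(v_i),\qquad\beta_i=B(v_j,v_n),\qquad\nu_i=N\fa_i,$$
and
$$a_i=\nu_i^2\,N\alpha_i,\qquad b_i=\nu_j\nu_n\,N\beta_i,\qquad P=b_1b_2b_3.$$
Thus $a_i$ is the norm of the $i$th line, and $b_i$ is a nonzero integer whose absolute value is the norm of $\beta_i\fa_j\fa_n$. By \eqref{integral}, the seven elements
\begin{align*}
\mu_i&=\nu_i^2\nu_j\nu_n\cdot\beta_j\beta_n(\alpha_i\beta_i)',\\
\lambda_i&=\nu_j^2\nu_n^2\cdot\beta_i^2(\alpha_j\alpha_n)',\\
\sigma&=(\nu_1\nu_2\nu_3)^2\cdot\beta_1\beta_2\beta_3(\alpha_1\alpha_2\alpha_3)'
\end{align*}
lie in $\OK$. So we obtain seven further integers
$$k_i=[\mu_i],\qquad l_i=[\lambda_i],\qquad s=[\sigma].$$
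We call the triangle \emph{degenerate} if $k_1k_2k_3=0$.

\begin{prop}\label{invariants}
Assume that $a_1,a_2,a_3$ are distinct, squarefree and at most $Y$. Then the following statements hold.
\begin{enumerate}
\item We have $|b_i|\leq4Y$ and $|k_i|,|l_i|\leq16Y^2/\sqrt\Delta$. Moreover $l_i\neq0$.
\item For $i=1,2,3$ we have
\begin{equation}\label{system}
l_jl_n\,b_i-k_jk_n\,a_i=k_is.
\end{equation}
\item If the triangle is not degenerate, then
\begin{equation}\label{disc}
\Delta=\frac{u^2-4a_1b_1b_2b_3}{k_1^2},\quad\text{where}\quad u=\frac{k_2l_2b_1b_3+k_3l_3b_1b_2-k_1l_1b_2b_3}{k_2k_3}.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(1) From \eqref{CS} we get $|b_i|\leq4\sqrt{a_ja_n}\leq4Y$, as well as
$$|\beta_j\beta_n|\leq4\alpha_i\sqrt{\alpha_j\alpha_n},\qquad|\alpha_i'\beta_i'|\leq2\alpha_i'\sqrt{\alpha_j'\alpha_n'}.$$
Hence $|\mu_i|\leq8a_i\sqrt{a_ja_n}\leq8Y^2$. In the same way $|\lambda_i|\leq4a_ja_n\leq4Y^2$. The conjugates satisfy the same bounds, and the estimates for $k_i$ and $l_i$ follow. If $l_i=0$, then $\lambda_i$ is rational, so that $N\lambda_i=a_ja_nb_i^2$ is a square. This is impossible, because $a_j$ and $a_n$ are distinct and squarefree.

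(2) Directly from the definitions,
\begin{equation}\label{products}
N\mu_i=a_iP,\qquad\mu_i\mu_j=b_ib_j\lambda_n,\qquad\mu_1\mu_2\mu_3=P\sigma.
\end{equation}
Thus \eqref{pluecker} with $x=\mu_j$, $y=\mu_n$, $z=\mu_i$ reads
$$b_ib_jl_n\cdot b_ib_nl_j-k_jk_na_iP=k_iPs,$$
and we divide by $P$.

(3) Let $u_i=\mu_i+\mu_i'$. By \eqref{leibniz} and \eqref{products} we have $u_ik_j+u_jk_i=2b_ib_jl_n$. Therefore
\begin{align*}
2u_1k_2k_3&=k_2(u_1k_3+u_3k_1)+k_3(u_1k_2+u_2k_1)-k_1(u_2k_3+u_3k_2)\\
&=2(k_2l_2b_1b_3+k_3l_3b_1b_2-k_1l_1b_2b_3),
\end{align*}
so $u_1=u$. Finally $u_1^2-k_1^2\Delta=4N\mu_1=4a_1P$.
\end{proof}

\emph{Remark:} The definition of $l_3$ involves only the first two lines. If $16Y^2<\sqrt\Delta$, the proof of (1) therefore shows that lines with distinct squarefree norms up to $Y$ are never adjacent. This is the origin of the exponent $1/4$.

\section{Solutions of a system of cubic equations}

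In this section we count the solutions of \eqref{system}. Once the $k_i$ and $l_i$ are fixed, the equations are linear, and the only difficulty comes from common divisors of their coefficients.

\begin{lemma}\label{count}
Let $H\geq1$ and $A\geq H^3$. The number of integral solutions of the three equations \eqref{system} with
$$1\leq|k_i|,|l_i|\leq H,\qquad|a_i|,|b_i|\leq A\qquad(i=1,2,3)$$
and $s\in\mathbb Z$ is $O_\varepsilon(H^{1+\varepsilon}A^4)$.
\end{lemma}

\begin{proof}
The bounds below do not depend on the signs of the $k_i$ and $l_i$, so we take these numbers to be positive. Fix them for the moment and put
$$M_i=\max(k_jk_n,l_jl_n),\qquad d_i=\gcd(k_jk_n,l_jl_n),\qquad e=\mathop{\rm lcm}_{1\leq i\leq3}\frac{d_i}{\gcd(d_i,k_i)}.$$
We also write $\mathbf k=k_1k_2k_3$, $\mathbf l=l_1l_2l_3$ and $\mathbf M=M_1M_2M_3$.

Given $s$, any two solutions $(a_i,b_i)$ of the $i$th equation differ by an integral multiple of $(l_jl_n,k_jk_n)/d_i$. Since $M_i\leq A$, their number is at most
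$$1+2Ad_i/M_i\leq3Ad_i/M_i.$$
The equation is soluble only if $d_i\mid k_is$, and so $e\mid s$. Moreover $|s|\leq2AM_i/k_i$ for each $i$, and the geometric mean of these bounds is $2A(\mathbf M/\mathbf k)^{1/3}$. Hence there are at most $1+4A(\mathbf M/\mathbf k)^{1/3}/e$ values of $s$. The total number of solutions is therefore $\ll A^3\mathcal S_1+A^4\mathcal S_2$, where
$$\mathcal S_1=\sum_{k_i,l_i\leq H}\frac{d_1d_2d_3}{\mathbf M},\qquad\mathcal S_2=\sum_{k_i,l_i\leq H}\frac{f}{\mathbf M^{2/3}\mathbf k^{1/3}},\qquad f=\frac{d_1d_2d_3}{e}.$$

In $\mathcal S_1$ we use $d_2d_3\leq M_2M_3$ and put $x=k_2k_3$, $y=l_2l_3$. This gives
$$\mathcal S_1\leq H^2\sum_{x,y\leq H^2}\tau(x)\tau(y)\frac{\gcd(x,y)}{\max(x,y)}\ll H^{4+\varepsilon},$$
because $\sum_{y\leq x}\gcd(x,y)\leq x\tau(x)$. As $H^3\leq A$, this contribution is acceptable.

We turn to $\mathcal S_2$. From $\mathbf M\geq\max(\mathbf k,\mathbf l)^2$ we obtain
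$$\frac{\mathbf k\mathbf l}{\mathbf M^{2/3}\mathbf k^{1/3}}\leq\max(\mathbf k,\mathbf l)^{1/3}\leq H.$$
Since $\mathbf k\mathbf l\leq H^6$, it follows that
\begin{equation}\label{euler}
\mathcal S_2\leq H^{1+6\varepsilon}\sum_{k_i,l_i\geq1}\frac{f}{(\mathbf k\mathbf l)^{1+\varepsilon}},
\end{equation}
and it remains to show that this series converges.

The function $f$ of six variables is multiplicative. Let $k_i=p^{x_i}$ and $l_i=p^{y_i}$ for a prime $p$, and assume that $w=\sum_i(x_i+y_i)$ is positive. We claim that
\begin{equation}\label{local}
f\leq p^{w-1}.
\end{equation}
By symmetry we may assume that $x_1\leq x_2,x_3$. Since $d_1/e\leq k_1$, we have $f\leq p^E$ with
$$E=x_1+\min(x_1+x_3,\,y_1+y_3)+\min(x_1+x_2,\,y_1+y_2).$$
Choosing the second entry in one minimum and the first entry in the other, we find
$$E\leq w-y_2-(x_3-x_1)\qquad\text{and}\qquad E\leq w-y_3-(x_2-x_1).$$
This proves \eqref{local} unless $y_2=y_3=0$ and $x_1=x_2=x_3=x$, say. In that case $d_1=1$ and $d_2=d_3=p^{\min(2x,y_1)}$. If $x=0$, then $f=1$. If $x>0$, then $f\leq p^{2x+y_1}=p^{w-x}$. So \eqref{local} holds in all cases.

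The series in \eqref{euler} is thus at most
$$\prod_p\Bigl(1+\frac1p\sum_{w\geq1}\frac{(w+1)^6}{p^{w\varepsilon}}\Bigr)<\infty,$$
and the lemma follows after renaming $\varepsilon$.
\end{proof}

\section{Triangles and lines of small norm}

We fix $\frac14<\theta<\frac3{10}$ and a small $\eta>0$ with $\theta+\eta<\frac3{10}$. Implied constants may depend on both. Let $X$ be sufficiently large and put
$$Y=X^{\theta+\eta},\qquad H=\frac{23Y^2}{\sqrt X}.$$
Throughout this section $X/2<\Delta\leq X$. Then
\begin{equation}\label{ranges}
1\leq\frac{16Y^2}{\sqrt\Delta}\leq H,\qquad H^3\leq4Y,\qquad H<\frac{\sqrt Y}2,\qquad256Y<\sqrt\Delta.
\end{equation}
Let $\mathcal P$ be the set of primes in $(\frac12\sqrt Y,\sqrt Y]$, so that $|\mathcal P|\asymp\sqrt Y/\log X$. A set of lines in a lattice will be called \emph{admissible} if their norms are distinct and each norm is a product of two different primes from $\mathcal P$. These norms lie in $(Y/4,Y]$.

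Let $T(\Delta)$ be the number of solutions counted in Lemma \ref{count}, with $A=4Y$, for which the expression in \eqref{disc} takes the value $\Delta$. This number is defined without reference to any lattice. By Proposition \ref{invariants}, an admissible set in any lattice over $K$ contains at most $T(\Delta)$ non-degenerate triangles, since a triangle in such a set is determined by $a_1,a_2,a_3$. Each solution contributes to at most one $\Delta$, so Lemma \ref{count} gives
\begin{equation}\label{average}
\sum_{X/2<\Delta\leq X}T(\Delta)\ll H^{1+\eta}Y^4\ll Y^6X^{-1/2+\eta}.
\end{equation}

The degenerate triangles need no averaging.

\begin{lemma}\label{degenerate}
Two adjacent lines of an admissible set lie in at most $375$ degenerate triangles of that set.
\end{lemma}

\begin{proof}
If a triangle has $k_i=0$, then \eqref{system} shows that $a_i\mid l_jl_nb_i$. The prime factors of $a_i$ exceed $H$, while $1\leq|l_j|,|l_n|\leq H$. Hence $a_i\mid b_i$. Since $a_i>Y/4$ and $1\leq|b_i|\leq4Y$, we conclude that
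\begin{equation}\label{apex}
|b_i|=ca_i\qquad\text{with }c\in\{1,\ldots,15\}.
\end{equation}

Let $\fa_1v_1$ and $\fa_2v_2$ be the given lines. We count the possibilities for the third line $\fa_3v_3$. If $k_3=0$, then \eqref{apex} leaves at most $15$ values of $a_3$, because $b_3$ is known. So there are at most $15$ such lines.

Now assume that $k_1=0$. By \eqref{apex}, the ideal $\mathfrak b=B(v_2,v_3)\fa_2\fa_3$ has norm $ca_1$. The number of possibilities for $\mathfrak b$ is therefore at most
$$\sum_{c\leq15}\tau(ca_1)\leq4\sum_{c\leq15}\tau(c)=180.$$
We claim that $\mathfrak b$ determines the third line. Suppose that a line $\tilde{\fa}_3\tilde v_3$ of our set, of norm $\tilde a_3$, gives the same ideal. Replacing $(\tilde{\fa}_3,\tilde v_3)$ by $(x^{-1}\tilde{\fa}_3,x\tilde v_3)$ for a suitable $x\in K^\times$, we may assume that $B(v_2,\tilde v_3)=\beta_1$. Then also $\tilde{\fa}_3=\fa_3$.

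Put $\gamma=\beta_1^2/(4\alpha_2)$ and $\tilde\alpha_3=Q(\tilde v_3)$. By \eqref{CS} we have $\gamma\preceq\alpha_3$ and $\gamma\preceq\tilde\alpha_3$. Moreover
$$N(\tilde\alpha_3/\gamma)=\frac{16a_2\tilde a_3}{b_1^2}\leq256.$$
Both conjugates of $\tilde\alpha_3/\gamma$ are at least $1$, and hence both are at most $256$. It follows that $\tilde\alpha_3\preceq256\gamma\preceq256\alpha_3$. The element $\xi=\nu_3^2\tilde\alpha_3\alpha_3'$ lies in $\OK$ by \eqref{integral}, and it satisfies
$$0<\xi,\xi'\leq256a_3<\sqrt\Delta.$$
Thus $[\xi]=0$, so $N\xi=a_3\tilde a_3$ is a square. This forces $a_3=\tilde a_3$, and the two lines coincide.

The case $k_2=0$ is symmetric, and altogether there are at most $15+2\cdot180$ triangles.
\end{proof}

We can now give the criterion on which both theorems rest.

\begin{prop}\label{criterion}
Assume that $T(\Delta)\leq Y$. If a lattice over $K$ contains an admissible set of $M$ lines, then its rank is $\gg M^{3/2}Y^{-1/2}$.
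\end{prop}

\begin{proof}
The norms are distinct, so $M\leq Y$. Keep each line independently with probability $\kappa=(M/2Y)^{1/2}$, and then discard one line from each non-degenerate triangle that has survived. The expected number of remaining lines is at least $\kappa M-\kappa^3Y=\kappa M/2$. Hence there is an admissible set of at least $\kappa M/2$ lines all of whose triangles are degenerate.

Choose a nonzero vector on each of these lines and view it in the Euclidean space $V\otimes_K\mathbb R$, whose dimension is the rank $r$ of the lattice. Two of these vectors are orthogonal exactly when their lines are not adjacent. By Lemma \ref{degenerate} we may apply Lemma \ref{rank} with $t=375$, and we obtain $\kappa M/2\leq377r$.
\end{proof}

To construct admissible sets we need split primes. For almost all fields these are provided by a standard moment estimate.

\begin{lemma}\label{split}
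For all but $O(X^{3/4})$ of our fields, at least a quarter of the primes in $\mathcal P$ split in $K$.
\end{lemma}

\begin{proof}
Let $F(m)=\sum_{p\in\mathcal P}\bigl(\frac mp\bigr)$. Only $O(1)$ primes in $\mathcal P$ divide $\Delta$. So if fewer than a quarter of the primes split, then $|F(\Delta)|\geq|\mathcal P|/3$.

We expand $\sum_{m\leq X}F(m)^4$. There are at most $3|\mathcal P|^2$ quadruples of primes whose product is a square, and each contributes at most $X$. Any other quadruple gives a non-principal character to a modulus at most $Y^2$, and so contributes at most $Y^2$. Hence
$$\sum_{m\leq X}F(m)^4\leq3X|\mathcal P|^2+Y^2|\mathcal P|^4.$$
The number of exceptional fields is thus $\ll X|\mathcal P|^{-2}+Y^2\ll X^{3/4}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
We discard the fields with $T(\Delta)>Y$ and those excluded in Lemma \ref{split}. By \eqref{average} their number is
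\begin{equation}\label{exceptions}
\ll Y^5X^{-1/2+\eta}+X^{3/4}\ll X^{5\theta-1/2+6\eta}.
\end{equation}
Let $K$ be one of the remaining fields. Above each split prime in $\mathcal P$ choose one prime ideal, and let $R\gg\sqrt Y/\log X$ be the number of chosen ideals.

Let $\mathcal G$ be a quotient of the narrow class group of $K$, of order $g\leq R/2$. By the Cauchy--Schwarz inequality, the number $M$ of unordered pairs of distinct chosen ideals $\mathfrak p,\mathfrak q$ with the same image in $\mathcal G$ satisfies
$$M\geq\frac{R^2}{2g}-\frac R2\geq\frac{R^2}{4g}.$$
Since $\mathfrak q\mathfrak q'$ is generated by a rational prime, the ideal $\mathfrak p\mathfrak q'$ is trivial in $\mathcal G$. Different pairs give ideals of different norms. Suppose that a lattice contains, for each pair, a line $\fa v$ with $Q(v)\fa^2=\mathfrak p\mathfrak q'$. These lines form an admissible set, so by Proposition \ref{criterion} the rank of the lattice is
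\begin{equation}\label{final}
\gg\frac{X^{\theta+\eta}}{g^{3/2}(\log X)^3}.
\end{equation}

For Theorem \ref{thm1} we may assume that $h\leq\Delta^{\theta/2}$, as otherwise there is nothing to prove. We take for $\mathcal G$ the whole narrow class group, so that $g\leq2h\leq R/2$. Then $\mathfrak p\mathfrak q'$ has a totally positive generator, and a universal lattice contains the required line with $\fa=\OK$. For large $X$, the bound \eqref{final} gives $m(K)\geq\Delta^\theta h^{-3/2}\geq\Delta^\theta h^{-2}$.

For Theorem \ref{thm2} we take for $\mathcal G$ the narrow class group modulo squares. By genus theory $g\leq\tau(\Delta)\ll X^{\eta/2}$, so again $g\leq R/2$. Now $\mathfrak p\mathfrak q'=\alpha\fa^2$ with $\alpha\succ0$, and a $1$-universal lattice contains the required line. For large $X$, the bound \eqref{final} gives $m_1(K)\geq\Delta^\theta$.

Finally we choose $\eta\leq\varepsilon/6$ and sum \eqref{exceptions} over dyadic intervals.
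\end{proof}

\emph{Remark:} Heuristically, \eqref{CS} allows two lines of norm about $Y$ to be adjacent with probability about $Y/\sqrt\Delta$. This predicts about $Y^6\Delta^{-3/2}$ possible triangles per field, in agreement with \eqref{average}. They outnumber the lines as soon as $Y>\Delta^{3/10}$, so we do not expect that a larger exponent can be reached by counting triangles alone.

\section{An example}

We illustrate the identities of Proposition \ref{invariants} over $K=\mathbb Q(\sqrt{73})$, the field studied at the end of \cite{BK1}. Let $\omega=\frac12(1+\sqrt{73})$, so that $\omega^2=\omega+18$ and $[x+y\omega]=y$ for $x,y\in\mathbb Q$. The form
$$(4+\omega)x_1^2+(7+\omega)x_2^2+(13+3\omega)x_3^2+x_2x_3+(4+\omega)x_1x_3+(3+\omega)x_1x_2$$
is totally positive, and its coordinate axes form a triangle with
$$(a_1,a_2,a_3)=(2,38,46),\qquad(b_1,b_2,b_3)=(1,2,-6).$$
One computes $\sigma=-240+68\omega$ and
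\begin{align*}
(\mu_1,\mu_2,\mu_3)&=(6+2\omega,\ -42+10\omega,\ 22-7\omega),\\
(\lambda_1,\lambda_2,\lambda_3)&=(182-37\omega,\ 20+2\omega,\ 54-2\omega).
\end{align*}
Hence $(k_1,k_2,k_3)=(2,10,-7)$, $(l_1,l_2,l_3)=(-37,2,-2)$ and $s=68$. The equations \eqref{system} become
$$-4+140=2\cdot68,\qquad148+532=10\cdot68,\qquad444-920=-7\cdot68.$$
In \eqref{disc} we find $u=14$, and the thirteen integers return the discriminant $(14^2+96)/2^2=73$.

\end{document}
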